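\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{problem}[equation]{Problem}
\newtheorem{example}[equation]{Example}
\newtheorem{rem}[equation]{Remark}
\newtheorem{notation}[equation]{Notation}
\newcommand{\CC}{\mathbb C}
\newcommand{\RR}{\mathbb R}
\newcommand{\FF}{\mathbb F}
\newcommand{\PP}{\mathbb P}
\newcommand{\kk}{\Bbbk}
\newcommand{\ts}{\otimes}
\newcommand{\cM}{\mathcal M}
\newcommand{\bfa}{\mathbf a}
\newcommand{\bfb}{\mathbf b}
\newcommand{\bfc}{\mathbf c}
\newcommand{\spn}[1]{\langle #1\rangle}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\im}{im}

\title{Strassen's rank additivity for a summand of rank at most ten,\\ and its limits over arbitrary fields}
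\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We ask which three-way tensors $p''$ satisfy $R(p'\oplus p'')=R(p')+R(p'')$ for every tensor $p'$.
Over $\CC$ we prove this when $p''$ has rank at most $10$, when its rank exceeds one of its flattening ranks by at most $5$, and when it lies in $\CC^k\ts\CC^4\ts\CC^4$.
The previous bounds were $8$, $4$ and $\CC^k\ts\CC^3\ts\CC^3$.
The main step is to show that every tensor in $\CC^k\ts\CC^4\ts\CC^4$ has rank at most $k+4$. The maximal rank in $\CC^4\ts\CC^4\ts\CC^4$ turns out to be $8$.
We also find the best constants that are valid over all fields at once: they are $8$, $4$ and $3$.
The multiplication of the field with sixteen elements shows that none of them can be raised.
\end{abstract}

\section{Introduction}

A bilinear map between finite dimensional vector spaces over a field $\kk$, such as the multiplication of matrices or of elements of a field extension, is a tensor $p\in A\ts B\ts C$.
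Its \emph{rank} $R(p)$ is the least number of \emph{simple tensors} $a\ts b\ts c$ whose sum is $p$.
It counts the multiplications in an optimal bilinear algorithm for the map.
Evaluating two maps on unrelated inputs corresponds to the direct sum of their tensors, and Strassen \cite{St} conjectured that nothing is saved by doing the two computations together.
Shitov \cite{Sh} disproved this with very large tensors. What remains is to find out where the failure begins.

\begin{problem}\label{prob}
Call $p''\in A''\ts B''\ts C''$ \emph{additive} if
\[
R(p'\oplus p'')=R(p')+R(p'')
\]
for every tensor $p'\in A'\ts B'\ts C'$ of every size. How small can a tensor that is not additive be?
\end{problem}

We measure smallness by the dimensions, by the rank, and by the \emph{gap} $R(p'')-\dim W''$, where $W''=p''(A''^*)\subset B''\ts C''$.
Ja'Ja' and Takche \cite{JT} showed that $p''$ is additive if one of its three spaces has dimension at most $2$.
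Buczy\'nski, Postinghel and Rupniewski \cite{BPR} obtained the same for gap at most $2$ and, under assumptions on the field, for rank at most $6$ and for $\dim B'',\dim C''\le3$.
Rupniewski \cite{Ru} treated pairs of complex tensors that both have rank at most $7$.
The closest result to ours is due to Li \cite{Li}: over $\RR$ and $\CC$, tensors of gap at most $4$ and tensors of rank at most $8$ are additive.
Our main theorem improves the bounds on the gap, on the rank, and on the pair of dimensions.

\begin{thm}\label{thm_C}
A complex tensor $p''\in A''\ts B''\ts C''$ is additive in each of the following cases:
\begin{itemize}
\item $\dim B''\le4$ and $\dim C''\le4$;
\item $R(p'')\le\dim W''+5$;
\item $R(p'')\le10$.
\end{itemize}
The roles of the three factors may be permuted.
\end{thm}

The proof depends on a new bound for the maximal rank.

\begin{thm}\label{thm_max}
Every tensor in $\CC^4\ts\CC^4\ts\CC^n$ has rank at most $n+4$. The maximal rank in $\CC^4\ts\CC^4\ts\CC^4$ is exactly $8$.
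\end{thm}

For $n=4$ the general bound of Atkinson and Lloyd \cite{AL} is $10$. The bound $8$ was known when the determinant of the space of slices is squarefree, see \cite{AS,AL,SMS}.

If one asks for statements that do not depend on the field, the constants can be determined exactly.

\begin{thm}\label{thm_any}
Over any field, $p''$ is additive in each of the following cases:
\begin{itemize}
\item $\dim B''\le3$ and $\dim C''\le3$;
\item $R(p'')\le\dim W''+4$;
\item $R(p'')\le8$.
\end{itemize}
The constants $3$, $4$, $8$ are optimal: the multiplication of $\FF_{16}$ is a tensor in $\FF_2^4\ts\FF_2^4\ts\FF_2^4$ of rank $9$ and gap $5$, and it is not additive.
\end{thm}

For $\RR$ and $\CC$ the positive part of this theorem is in \cite{BPR,Li}.
Its optimality follows from Theorem~\ref{thm_fail}, which says that a tensor in $\kk^\bfa\ts\kk^\bfb\ts\kk^\bfc$ is not additive if the sum of its rank and its slice rank exceeds $\bfa+\bfb+\bfc$.

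\begin{rem}
Over $\CC$ we do not determine the optimal constants, but few possibilities remain.
Example~\ref{ex_C} gives a complex tensor of rank $13$ and gap $7$ that is not additive, and another one in $\CC^7\ts\CC^6\ts\CC^5$.
Thus the optimal bound on the rank in Theorem~\ref{thm_C} is $10$, $11$ or $12$, the optimal bound on the gap is $5$ or $6$, and the optimal common bound on $\dim B''$ and $\dim C''$ is $4$ or $5$.
A tensor in $\CC^5\ts\CC^5\ts\CC^5$ of rank $11$ and slice rank $5$ would make all three of our constants optimal. We do not know whether one exists.
\end{rem}

\subsection{Overview}
Section~\ref{sec_basic} collects facts on spaces of matrices.
In Section~\ref{sec_sums} we use the matroid union theorem to deduce additivity from upper bounds on the gaps of small spaces of matrices. No earlier additivity theorem is used.
Section~\ref{sec_44} proves Theorem~\ref{thm_max} and is independent of Section~\ref{sec_sums}.
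In Section~\ref{sec_fail} we construct the partners $p'$ that violate additivity.

\section{Ranks and slices}\label{sec_basic}

We regard $p\in A\ts B\ts C$ as a trilinear form on $A^*\times B^*\times C^*$, and write $\alpha,\beta,\gamma$ for elements of these dual spaces.
The matrices $p(\alpha)\in B\ts C$, $p(\beta)$ and $p(\gamma)$ are the \emph{slices} of $p$.
For a space of matrices $W$, let $R(W)$ be the least number of rank one matrices whose span contains $W$. Then $R(p)=R(p(A^*))$.
A space of matrices \emph{has a zero row} (or \emph{column}) if its members have a common nonzero left (or right) kernel vector.

\subsection{Gaps of small spaces of matrices}

Let $g(\bfb,\bfc)$ be the maximum of $R(W)-\dim W$ over all subspaces $W\subset\kk^\bfb\ts\kk^\bfc$.
This function is symmetric and nondecreasing, and it vanishes if $\bfb\le1$.
Every tensor in $\kk^\bfa\ts\kk^\bfb\ts\kk^\bfc$ has rank at most $\bfa+g(\bfb,\bfc)$.

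\begin{lem}\label{lem_gany}
Over any field, $g(\bfb,\bfc)\le\bfb+\bfc-3$ for $\bfb,\bfc\in\{2,3\}$.
\end{lem}
\begin{proof}
Every hyperplane of matrices is spanned by rank one matrices. Indeed, its equation is $x_{11}+\dots+x_{ss}=0$ in suitable bases, and it is spanned by the matrix units it contains and by $(e_i+e_j)\ts(e_i-e_j)$ for $i<j\le s$.
Together with $R(W)\le2\dim W$ for matrices with two rows, this gives $g(2,2)\le1$ and $g(2,3)\le2$.

Let $W\subset\kk^3\ts\kk^3$. The bound $R(W)\le\dim W+3$ is clear if $\dim W\le1$. It follows from $g(2,3)\le2$ if $\dim W=2$, and from the statement on hyperplanes if $\dim W\ge5$.
For $\dim W=3$ it is the theorem of Lavrauw, Pavan and Zanella \cite{LPZ} that $3\times3\times3$ tensors have rank at most $6$ over any field.
So let $\dim W=4$. We may assume that $W$ contains no rank one matrix.
Deleting the third row then embeds $W$ in a hyperplane of $\kk^2\ts\kk^3$.
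After a change of basis this hyperplane contains $\kk^2\ts e_3$, so it has a basis of five matrices $x_s\ts y_s$ in which every $y_s$ has nonzero third coordinate.
The tensor of $W$ is therefore $\sum_{s=1}^5a_s\ts x_s\ts y_s$ plus a tensor supported in the third row, and the $a_s$ span $\kk^4$.
Adding suitable multiples of $e_3$ to the $x_s$ removes the $(3,3)$ entry of this remainder. The remainder then has rank at most $2$, and $R(W)\le7$.
\end{proof}

Over $\CC$, tensors in $\CC^3\ts\CC^m\ts\CC^n$ have rank at most $m+n-1$ \cite[Theorems 5 and 6]{SMS}.
Tensors in $\CC^2\ts\CC^m\ts\CC^n$ with $m\le n$ have rank at most $m+\lfloor n/2\rfloor$ \cite{J}. Hence
\begin{equation}\label{eq_gC}
g(3,\bfc)\le\bfc-1\quad(\bfc\ge1)\qquad\text{and}\qquad g(2,4)\le2\qquad\text{over }\CC.
\end{equation}

\subsection{Linear sections and pencils}

In this subsection $\kk=\CC$. The first lemma is the argument of \cite[Proposition 5.1]{LT}, applied to a subspace.

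\begin{lem}\label{lem_section}
Suppose $W\subset\CC^\bfa\ts\CC^\bfb$ contains no rank one matrix. Then $\dim W\le(\bfa-1)(\bfb-1)$, and a general subspace $V\supset W$ of any dimension greater than $(\bfa-1)(\bfb-1)$ is spanned by rank one matrices.
\end{lem}
\begin{proof}
The projection from $\PP W$ is a finite morphism on the Segre variety, which has dimension $\bfa+\bfb-2$. This gives the first claim.
By Bertini's theorems, successive sections by general hyperplanes through $\PP W$ are smooth, and they are irreducible as long as their dimension is positive.
A reduced hyperplane section of an irreducible nondegenerate variety spans the hyperplane.
\end{proof}

A pencil of $m\times m$ matrices is \emph{diagonalisable} if row and column operations make it diagonal. It then has rank at most $m$.
This is the case if its determinant is nonzero and the corank at every root equals the multiplicity of the root, in particular if the determinant is squarefree.

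\begin{lem}[\cite{AS,AL}]\label{lem_diag}
If a four dimensional $W\subset\CC^4\ts\CC^4$ contains a two dimensional diagonalisable pencil, then $R(W)\le8$.
\end{lem}
\begin{proof}
Make the pencil diagonal. After subtracting large general diagonal matrices from the other two generators of $W$, these span a pencil with squarefree determinant.
\end{proof}

We also use the classification of spaces $W\subset B\ts C$ of matrices of rank at most $2$ \cite[Theorem 1.1]{EH}.
In suitable bases such a space is supported on two rows, or on two columns, or on the union of one row and one column, or it is the space of skew-symmetric $3\times3$ matrices padded with zeros.

\subsection{Adjoining slices}

Let $\kk$ be arbitrary and $q\in A\ts B\ts C$. Let $\cM=(\cM_A,\cM_B,\cM_C)$ be subspaces of $B\ts C$, $A\ts C$ and $A\ts B$. With the factors in the appropriate order, put
\[
R(q\bmod\cM)=\min\{R(y): y\in q+A\ts\cM_A+B\ts\cM_B+C\ts\cM_C\}.
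\]
Choose a basis $M_j$ of $\cM_A$, enlarge $A$ by new basis vectors $a^j$, and add $\sum_ja^j\ts M_j$ to $q$. Do the same for $\cM_B$ and $\cM_C$, and call the result $q[\cM]$.
Write $|\cM|$ for the sum of the three dimensions. We need the following form of the substitution method, cf.\ \cite{Sh}.

\begin{lem}\label{lem_subst}
$R(q[\cM])\ge|\cM|+R(q\bmod\cM)$.
\end{lem}
\begin{proof}
The $M_j$ are independent, so in any decomposition of $q[\cM]$ some $\dim\cM_A$ terms have first factors spanning a complement of $A$.
Project onto $A$ along this complement. This kills those terms, turns $\sum a^j\ts M_j$ into an element of $A\ts\cM_A$, and fixes the rest of $q[\cM]$.
Repeat in the other two factors.
\end{proof}

\section{Direct sums and additivity of the rank}\label{sec_sums}

\subsection{Projections of a decomposition}

\begin{notation}
Fix a minimal decomposition $p'\oplus p''=\sum_{i\in D}a_i\ts b_i\ts c_i$. Write $a_i=a_i'+a_i''$ with $a_i'\in A'$ and $a_i''\in A''$, and likewise for $b_i$ and $c_i$.
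For $X\subset D$ let $\bfa(X)=\dim\spn{a_i'':i\in X}$, and define $\bfb(X)$ and $\bfc(X)$ in the same way. Put
\[
e=R(p'')-\dim W'',\qquad h(X)=|D\setminus X|+\bfa(X)-\dim W''.
\]
\end{notation}

We have $p''=\sum_{i\in D}a_i''\ts b_i''\ts c_i''$. Separating the terms indexed by $X$ from the others gives $h(X)\ge0$ and
\begin{equation}\label{eq_e}
e\le h(X)+g(\bfb(X),\bfc(X)).
\end{equation}
The function $h$ is submodular and nonnegative, so
\begin{equation}\label{eq_sub}
h(X_1\cap X_2)\le h(X_1)+h(X_2).
\end{equation}

\begin{lem}\label{lem_union}
Suppose $R(p'\oplus p'')<R(p')+R(p'')$. Let $Y\subset D$ be such that $b_i'=0$ for all $i\notin Y$, for instance $Y=D$.
Then some $X\subset Y$ satisfies $h(X)+\bfc(X)\le e-1$. The same holds with $B$ and $C$ exchanged.
\end{lem}
\begin{proof}
Consider disjoint sets $I,J\subset Y$ such that both families $(a_i'')_{i\in I}$ and $(c_j'')_{j\in J}$ are linearly independent.
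By the matroid union theorem \cite[\S11.3]{Ox}, the maximum of $|I|+|J|$ equals the minimum of $|Y\setminus X|+\bfa(X)+\bfc(X)$ over $X\subset Y$. Choose optimal $I$, $J$ and $X$.

There are projections $A'\oplus A''\to A'$ and $C'\oplus C''\to C'$ that kill $a_i$ for $i\in I$ and $c_j$ for $j\in J$. In the second factor take the projection onto $B'$ along $B''$.
Together these maps send $p'\oplus p''$ to $p'$, and they kill the terms indexed by $I$, $J$ and $D\setminus Y$. Hence
\[
|D\setminus X|+\bfa(X)+\bfc(X)\le|D|-R(p')\le R(p'')-1.\qedhere
\]
\end{proof}

\subsection{Additivity for small gaps}

\begin{prop}\label{prop_gap}
The tensor $p''$ is additive if $e\le4$, and also if $\kk=\CC$ and $e=5$.
\end{prop}
\begin{proof}
Suppose additivity fails for some $p'$. Lemma~\ref{lem_union} gives $X_1,X_2\subset D$ such that, with $\bfb=\bfb(X_1)$ and $\bfc=\bfc(X_2)$,
\[
h(X_1)+\bfb\le e-1,\qquad h(X_2)+\bfc\le e-1.
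\]
If $\bfb\le1$, then \eqref{eq_e} gives $e\le h(X_1)$, which is false. Thus $2\le\bfb\le e-1$, and likewise $2\le\bfc\le e-1$.
Let $Y=X_1\cap X_2$. By \eqref{eq_sub} we have $h(Y)\le2e-2-\bfb-\bfc$, and then \eqref{eq_e} gives
\[
g(\bfb,\bfc)\ge\bfb+\bfc+2-e.
\]
For $e\le4$ this contradicts Lemma~\ref{lem_gany}.

Let $\kk=\CC$ and $e=5$. By \eqref{eq_gC} and Theorem~\ref{thm_max}, we have $g(\bfb,\bfc)\le\bfb+\bfc-4$ for $\bfb,\bfc\in\{2,3,4\}$ unless $\bfb=\bfc=2$.
So $\bfb=\bfc=2$ and $h(Y)\le4$.

We claim that $b_j'=0$ for all $j\notin Y$. The component of $p'\oplus p''$ in $A''\ts B'\ts C''$ is $\sum_ia_i''\ts b_i'\ts c_i''=0$.
If $b_j'\ne0$, this gives a relation $a_j''\ts c_j''=\sum_{i\ne j}\lambda_ia_i''\ts c_i''$, and so
\[
p''=\sum_{i\ne j}a_i''\ts(b_i''+\lambda_ib_j'')\ts c_i''.
\]
Here the second factors of the terms indexed by $Y$ span at most three dimensions. If $j\notin Y$, we get $e\le h(Y)-1+g(3,2)\le4$, which is false. This proves the claim.

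Lemma~\ref{lem_union} now gives $X\subset Y$ with $h(X)+\bfc(X)\le e-1$.
But $\bfb(X),\bfc(X)\le2$, so $g(\bfb(X),\bfc(X))\le\bfc(X)$. This contradicts \eqref{eq_e}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_C} and of the positive part of Theorem~\ref{thm_any}]
The second items are Proposition~\ref{prop_gap}. The first items follow, since $g(4,4)\le4$ over $\CC$ and $g(3,3)\le3$ over any field.
Let $p''$ be a complex tensor of rank at most $10$. If one of its three spaces of slices has dimension at least $5$, the second item applies in that factor. Otherwise $p''$ lies in a copy of $\CC^4\ts\CC^4\ts\CC^4$, and the first item applies.
For rank at most $8$ over any field, replace $5$ and $4$ by $4$ and $3$.
\end{proof}

\section{Spaces of $4\times4$ matrices}\label{sec_44}

In this section $\kk=\CC$ and $p\in A\ts B\ts C$, with $\dim A=\dim B=4$ and $\dim C=n$.
We prove $R(p)\le n+4$ by induction on $n$. For $n\le3$ this follows from \eqref{eq_gC}.

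\subsection{Reductions}

If a nonzero covector gives a slice of rank at most $1$, then subtracting one simple tensor lowers one of the three dimensions. We then conclude by induction or by \eqref{eq_gC}. So from now on we assume:
\begin{itemize}
\item[(A)] in each of the three directions, every slice by a nonzero covector has rank at least $2$.
\end{itemize}
In particular, for a hyperplane $H\subset A^*$ the space $p(H)$ has no zero row and no zero column.
Lemma~\ref{lem_section} applied to $p(C^*)$ gives $R(p)\le10$. Thus only $n=4$ and $n=5$ remain.

\begin{lem}\label{lem_block}
Suppose a subspace $W_0\subset p(C^*)$ of codimension $2$ lies in $E=A_0\ts B_0$, where $(\dim A_0,\dim B_0)=(4,2)$, or $n=5$ and $(\dim A_0,\dim B_0)=(3,3)$. Then $R(p)\le n+4$.
\end{lem}
\begin{proof}
Write $p(C^*)=W_0\oplus\spn{w_1,w_2}$. For general $u_1,u_2\in E$, the space $W_0+\spn{u_1,u_2}$ is spanned by $n$ rank one matrices, by Lemma~\ref{lem_section}.
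It suffices to show that $s(w_1+u_1)+t(w_2+u_2)$ has squarefree determinant for some, hence for general, $u_1,u_2$.
So we may choose the entries in $E$ to be any linear forms in $s,t$. Below, $l_1,\dots,l_4$ denote pairwise nonproportional linear forms.

In the first case, the two columns outside $E$ form a tensor in $A\ts(B/B_0)\ts\spn{s,t}$.
Its slices by $A^*$ span at least three dimensions, as otherwise some nonzero $\beta\in B_0^\perp$ would have $\rk p(\beta)\le1$.
Every hyperplane of $2\times2$ matrices contains, in suitable bases, both diagonal matrix units. So we may assume that two rows of these two columns form $\operatorname{diag}(l_1,l_2)$.
Fill $E$ with zeros in these rows and with $\operatorname{diag}(l_3,l_4)$ in the other two.

In the second case, the last row and the last column lie outside $E$. By (A), the entries of each of them span $\spn{s,t}$.
If their common entry is nonzero, fill $E$ with a general diagonal matrix.
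Otherwise choose nonproportional entries $l_1,l_2$ in positions $(4,j)$ and $(i,4)$. Fill row $i$ and column $j$ of $E$ with zeros and the rest with $\operatorname{diag}(l_3,l_4)$.
\end{proof}

We may therefore also assume:
\begin{itemize}
\item[(B)] there are no subspaces $B_2\subset B^*$ of dimension $2$ and $C_0\subset C^*$ of dimension $n-2$ with $p(\,\cdot\,,B_2,C_0)=0$, and the same holds with $A$ in place of $B$.
\end{itemize}

\begin{lem}\label{lem_plane}
If $\rk p(\alpha)\le2$ for all $\alpha$ in a hyperplane $H=a_0^\perp\subset A^*$, then $n=4$ and $R(p)\le8$.
\end{lem}
\begin{proof}
Since $p(H)$ has no zero row or column, the classification gives $p(H)\subset b_0\ts C+B\ts c_0$.
The pairing $H\times c_0^\perp\to\spn{b_0}$ has no right kernel, so $n=4$.
Choose complements $A_1,B_1,C_1$ of $a_0,b_0,c_0$. Then
\[
p=a_0\ts M+b_0\ts P+c_0\ts Q+p_0,
\]
where $M\in B_1\ts C_1$, $P\in A_1\ts C_1$, $Q\in A_1\ts B_1$, and every term of $p_0$ involves at least two of $a_0,b_0,c_0$.
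A kernel vector of $M$, $P$ or $Q$ would violate (A). So in suitable bases
\[
M=\sum_{i=1}^3 b_i\ts c_i,\qquad P=\sum_{i=1}^3 a_i\ts c_i,\qquad Q=\sum_{i,j=1}^3L_{ij}\,a_i\ts b_j,
\]
where $L$ is invertible and may be replaced by any congruent matrix.
With $x_i=\alpha(a_i)$ we have $\det p(\alpha)=x_0^2q$, where $q\equiv-\sum L_{ij}x_ix_j$ modulo $x_0$.

If $\rk(L+L^T)\ge2$, then $q$ is squarefree and prime to $x_0$. A general pencil in $p(A^*)$ is then diagonalisable, and Lemma~\ref{lem_diag} applies.
Otherwise $L=uu^T+K$ with $K$ skew-symmetric. A nonzero $v\in\ker K$ has $u^Tv\ne0$, since $L$ is invertible. Thus $L$ is block diagonal with respect to $\spn v\oplus u^\perp$.
Now $p$ is the sum of a $2\times2\times2$ tensor on the indices $\{0,1\}$ and a $3\times3\times3$ tensor on the indices $\{0,2,3\}$. So $R(p)\le3+5$.
\end{proof}

\begin{lem}\label{lem_linear}
Let $\gamma\colon A^*\to C^*$ be a nonzero linear map with $p(\alpha,\,\cdot\,,\gamma(\alpha))=0$ for all $\alpha$, so that the forms $\omega_\beta(\alpha,\alpha')=p(\alpha,\beta,\gamma(\alpha'))$ are skew-symmetric.
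Then either $n=5$ and $R(p)\le9$, or $\gamma$ is injective and the Pfaffian $\operatorname{Pf}(\omega_\beta)$ is an irreducible quadratic form in $\beta$.
\end{lem}
\begin{proof}
For $\alpha'\notin\ker\gamma$, the slice $p(\gamma(\alpha'))$ kills $\alpha'$ and $\ker\gamma$. So $\rk\gamma\ge3$ by (A).
Suppose $\rk\gamma=3$. For $\alpha\in\ker\gamma$ the slice $p(\alpha)$ kills $\im\gamma$, which forces $n=5$.
Moreover $p(\im\gamma)\subset(\ker\gamma)^\perp\ts B_0$, where $B_0$ is the image of a linear map $\Lambda^2(A^*/\ker\gamma)\to B$. So Lemma~\ref{lem_block} applies.

Suppose $\gamma$ is injective. By (A), $\beta\mapsto\omega_\beta\in\Lambda^2A$ is injective too.
If the Pfaffian is zero or reducible, the image of this map contains a three dimensional space of decomposable forms. That space is $\Lambda^2A_0$ with $\dim A_0=3$, or $a\wedge A$.
In the first case take $\alpha\ne0$ in $A_0^\perp$. In the second case the restrictions of all $\omega_\beta$ to the three dimensional space $a^\perp$ are proportional, and we take $\alpha\ne0$ in their common kernel.
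In both cases $\rk p(\gamma(\alpha))\le1$, contrary to (A).
\end{proof}

\subsection{Case $4\times4\times4$}

\begin{prop}\label{prop_444}
If $n=4$, then $R(p)\le8$.
\end{prop}
\begin{proof}
Let $W=p(A^*)$. By Lemma~\ref{lem_plane} we may assume that no hyperplane of $W$ consists of matrices of rank at most $2$.

Suppose $\det p(\alpha)\equiv0$. The adjugate of $p(\alpha)$ has rank one and cubic entries, so it is a polynomial multiple of $\gamma(\alpha)\beta(\alpha)^T$ for polynomial kernel vectors $\beta,\gamma$ with $\deg\beta+\deg\gamma\le3$.
Neither degree is zero, by (A), so we may assume that $\gamma$ is linear.
By Lemma~\ref{lem_linear}, $\det p(\beta)$ is the square of an irreducible quadric, along which $p(\beta)$ has rank $2$. Lemma~\ref{lem_diag} then applies to $p(B^*)$.

So let $\det p(\alpha)\not\equiv0$. If $\rk p(\alpha)\le2$ along an irreducible surface in $\PP A^*$, the square of its equation divides the determinant. The surface is then a quadric, and Lemma~\ref{lem_diag} applies again.
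Otherwise all nonzero members of a general pencil in $W$ have rank at least $3$. We can then normalise
\[
W=\spn{I,X,Y,Z},
\]
where $I$ is the identity and all eigenspaces of $X$ are lines.
Thus $\dim\CC[X]=4$, and $X$ has finitely many invariant subspaces. By (A) and (B), the matrices in $W$ have no common invariant subspace other than $0$ and $\CC^4$. Put $V=W+\CC[X]$.

\medskip\noindent\emph{Step 1. The polynomial $F(y,z,f)=\det(yY+zZ+f)$ on $\CC^2\times\CC[X]$ is squarefree.}
Suppose $F$ vanishes to order at least $2$ along an irreducible hypersurface $\Sigma$.
The cone $\Sigma$ meets the plane $\spn{I,X}$ away from $0$, so its general point gives a matrix of rank $3$. Let the row $\beta$ and the column $\gamma$ span its kernels.
The vanishing of $dF$ means that $\beta V\gamma=0$.
The invariant subspaces $L=\beta\,\CC[X]$ and $K=\CC[X]\gamma$ are constant on a dense open subset of $\Sigma$. They annihilate each other, so their dimensions $d,d'$ satisfy $d+d'\le4$.

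Let $\Sigma'\subset\CC^2\times\PP L\times\PP K$ be the closure of the set of these points $(y,z,\beta,\gamma)$.
Such a point determines the action of $f$ on $L$ and on $K$, so the fibres of $\Sigma\dashrightarrow\Sigma'$ have dimension at most $4-\max(d,d')$.
As $\dim\Sigma=5$, the codimension of $\Sigma'$ is at most $\min(d,d')-1\le1$.

On $\Sigma'$ we have $\beta(yY+zZ)\in L$. So $\Sigma'$ does not dominate $\CC^2\times\PP L$, because $L$ is not invariant under $W$. Likewise it does not dominate $\CC^2\times\PP K$.
It follows that $d=d'=2$ and that $\Sigma'$ is a hypersurface pulled back from both of these products, hence from $\CC^2$.
Then $\beta W\gamma=0$ for all $\beta\in L$ and $\gamma\in K$, contrary to (B).

\medskip
By Step 1, for general polynomials $f_1,f_2$ of degree at most $3$, the pencil $\spn{Y-f_1(X),\,Z-f_2(X)}$ has squarefree determinant. Let $U$ be the span of the four rank one matrices given by its diagonalisation.

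\medskip\noindent\emph{Step 2. If $\beta,\gamma$ are left and right eigenvectors of $X$ for the same eigenvalue $\lambda$, then $\beta U\gamma\ne0$ for general $f_1,f_2$.}
For $M_1,M_2$ in the pencil with $M_2$ invertible, $U$ contains $M_1(M_2^{-1}M_1)^k$ for all $k\ge0$.
If the claim fails, then $\beta M_1(M_2^{-1}M_1)^k\gamma=0$ for general $M_1,M_2\in V$, and hence whenever $M_2$ is invertible.
Taking $M_2=I$, we find that $\beta\,\CC[M]$ annihilates $\CC[M]\gamma$ for every $M\in W$.
For general $M$ neither space is a line, since $W$ has no invariant line or hyperplane. So both have dimension $2$, and
\[
\gamma\wedge M\gamma\wedge M^2\gamma=0\qquad\text{for all }M\in W.
\]
Substitute $M=X-\lambda I+\varepsilon N$ with $N\in W$. The coefficient of $\varepsilon^2$ gives $\gamma\wedge N\gamma\wedge XN\gamma=0$.
So the image of $W\gamma$ in $\CC^4/\spn\gamma$ consists of eigenvectors of $X$. This quotient is a cyclic $\CC[X]$-module, so its eigenspaces are lines and $\dim W\gamma\le2$.
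Then $W\gamma=\CC[M]\gamma$ for general $M\in W$. This is a common invariant subspace, a contradiction.

\medskip\noindent\emph{Step 3. Separating the eigenvalues of $X$.}
Fix general $f_1,f_2$. For $X'$ near $X$, the pencil $\spn{Y-f_1(X'),\,Z-f_2(X')}$ lies in the span of four rank one matrices $u_i(X')$ that depend holomorphically on $X'$.
By Step 2 we can choose $\Delta=\sum\mu_iu_i(X)$ with $\beta\Delta\gamma\ne0$ for the eigenvectors $\beta,\gamma$ of every eigenvalue of $X$.
By the implicit function theorem, the equation
\[
X=X'+\varepsilon\sum_i\mu_iu_i(X')
\]
has a holomorphic solution $X'=X-\varepsilon\Delta+O(\varepsilon^2)$.
Let $\chi(t,\varepsilon)$ be the characteristic polynomial of $X'$. At an eigenvalue $\lambda$ of $X$, the derivative $\partial_\varepsilon\chi(\lambda,0)$ is a nonzero multiple of $\beta\Delta\gamma$.
So near $(\lambda,0)$ the polynomial $\chi$ is a unit times $\varepsilon-\eta(t)$, with $\eta$ nonconstant. Hence $X'$ has distinct eigenvalues for small $\varepsilon\ne0$.
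Now $\CC[X']$ is spanned by four rank one matrices, and $W\subset\CC[X']+\spn{u_1(X'),\dots,u_4(X')}$.
\end{proof}

\begin{example}\label{ex_8}
Let $q=\sum_{\sigma\in S_3}\operatorname{sgn}(\sigma)\,a_{\sigma(1)}\ts b_{\sigma(2)}\ts c_{\sigma(3)}$. It has border rank $5$ (see \cite{KM}), that is, it is not a limit of tensors of rank at most $4$. Let
\[
p=q+a_4\ts b_1\ts c_1+a_1\ts b_4\ts c_1+a_1\ts b_1\ts c_4.
\]
This is $q[\cM]$ for three one dimensional spaces. Give the indices $1,2,3$ the weights $1,0,-1$.
Then $q$ has weight $0$, and everything added to $q$ in the definition of $R(q\bmod\cM)$ has positive weights. So each of those tensors degenerates to $q$.
Lemma~\ref{lem_subst} gives $R(p)\ge3+5=8$.
\end{example}

\subsection{Case $4\times4\times5$}

From now on $n=5$. Let $\delta_A$ be the greatest common divisor of the maximal minors of the $4\times5$ matrix $p(\alpha)$, with $\delta_A=0$ if they all vanish. Define $\delta_B$ in the same way.
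If $\delta_A\ne0$, the signed minors divided by $\delta_A$ form a kernel vector $\gamma(\alpha)$ of degree $k=4-\deg\delta_A$. By (A) we have $k\ge1$.

If $k=1$, then by Lemma~\ref{lem_linear} we may assume that $\operatorname{Pf}(\omega_\beta)$ is irreducible.
It divides $\delta_B$, since $\rk p(\beta)\le3$ where it vanishes. Its square is one of the minors, and $\deg\delta_B\le3$. So $\delta_B=\operatorname{Pf}(\omega_\beta)$.
After exchanging $A$ and $B$ if necessary, we are thus in one of two cases: either $\delta_A$ is squarefree of degree at most $2$, or the square of a linear form divides all maximal minors of $p(\alpha)$.

\begin{prop}\label{prop_reduced}
If $\delta_A$ is squarefree of degree at most $2$, then $R(p)\le9$.
\end{prop}
\begin{proof}
Here $k\in\{2,3,4\}$. Let $S\subset\PP A^*$ be the surface $\delta_A=0$, which is empty if $k=4$.
Take a general line $\ell\subset\PP A^*$. Let $A_2=\ell^\perp\subset A$ and $E=A/A_2$, and let $\bar p\in E\ts B\ts C$ be the image of $p$.
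The maximal minors of this pencil have greatest common divisor $\delta_A|_\ell$. So its Kronecker normal form has one $k\times(k+1)$ block and $4-k$ blocks of size $1$ with distinct eigenvalues. That is,
\[
B=\operatorname{Sym}^{k-1}E\oplus\spn{b_j: k<j\le4},\qquad
C^*\simeq\bar p(C^*)=\operatorname{Sym}^kE\oplus\spn{x_j\ts b_j:k<j\le4},
\]
where $x_j\in E$ vanishes at a point $\alpha_j\in\ell\cap S$.

For $k<j\le4$ replace $b_j$ by $b_j+\lambda_jx_j^{k-1}$ with $\lambda_j$ general. For $i\le k$ and for $i=5$, choose a general $x_i\in E$, vanishing at $\alpha_i\in\ell$, and put $b_i=x_i^{k-1}$.
The five elements $\gamma_i=x_i\ts b_i$ form a basis of $C^*$, and $\gamma_i$ spans a general line in $\ker p(\alpha_i)$.
The vectors $b_1,\dots,b_4$ form a basis of $B$, and $b_5=\sum r_ib_i$ with $r_i\ne0$ exactly for $i\le k$.
Let $c_i$ and $\beta_i$ be the dual bases. Lift each $x_i$ to $a_i\in A$. Then
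\[
p-\sum_{i=1}^5a_i\ts b_i\ts c_i=\sum_{i,j\le4}m_{ij}\ts b_i\ts c_j+\sum_{i\le4}v_i\ts b_i\ts c_5,\qquad m_{ij},v_i\in A_2.
\]
By changing the lifts we can make the $m_{ii}$ arbitrary, and we can replace all $v_i$ by $v_i+r_iy$ for any $y\in A_2$.

As in \cite[\S4]{SMS}, we use the diagonal to create a kernel vector. For $\varepsilon\in\CC^4$ let $N(\varepsilon)$ be the $4\times4$ pencil with
\[
N_{ij}=\varepsilon_jm_{ij}\quad(i\ne j),\qquad N_{ii}=-v_i-\sum_{j\ne i}\varepsilon_jm_{ij}.
\]
If no $\varepsilon_i$ vanishes and we take $m_{ii}=N_{ii}/\varepsilon_i$, the remainder above kills $\gamma_5+\sum\varepsilon_j\gamma_j$ and has the same tensor rank as $N(\varepsilon)$.
Being squarefree is an open condition, so it suffices to find one $\varepsilon\in\CC^4$ with $\det N(\varepsilon)$ squarefree.

\medskip\noindent\emph{Step 1. We have $v_j\ne0$ for $k<j\le4$. If $k=2$, then also $m_{34}\ne0$ and $m_{43}\ne0$.}
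Let $S_j$ be the component of $S$ through $\alpha_j$. For general $\alpha\in S_j$ let $\beta(\alpha)$ span the left kernel of $p(\alpha)$; thus $\beta_j=\beta(\alpha_j)$.
No nonzero vector lies in the left or right kernel of $p(\alpha)$ for all $\alpha\in S_j$, since $S_j$ spans at least a hyperplane.
So the $\beta(\alpha)$ span at least two dimensions, and the two dimensional right kernels span at least three.
The vectors $\gamma(\alpha)$ with $\alpha\in A^*$ span at least $k+1\ge3$ dimensions.
Now $v_j=p(\,\cdot\,,\beta_j,\gamma_5)$ and $m_{34}=p(\,\cdot\,,\beta_3,\gamma_4)$, and the pairs $(\alpha_j,\alpha_5)\in S_j\times\PP A^*$ and $(\alpha_3,\alpha_4)\in S_3\times S_4$ are general.
So the vanishing of either entry would contradict (B). The same holds for $m_{43}$.

\medskip\noindent\emph{Step 2. The vectors $v_i/r_i$ with $i\le k$ are distinct.}
Suppose $v_1/r_1=v_2/r_2$ for general choices. The covector $\beta_1/r_1-\beta_2/r_2$ kills $b_3,b_4,b_5$, and it also kills $p(\gamma_5)$.
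So the image of $p(\gamma_5)\colon A^*\to B$ lies in $\spn{b_3,b_4,b_5}$. This image has dimension at least $2$ and does not depend on the choice of $b_3,b_4$.
Hence, in the plane $\PP(B/\spn{b_5})$, all lines joining $b_3$ and $b_4$ pass through a fixed point.
This is impossible, because $b_3$ and $b_4$ move independently on a smooth conic if $k=4$, and on two distinct lines if $k=2,3$.

\medskip
After a general change of $a_5$, the four vectors $v_i$ are therefore nonzero and pairwise nonproportional, except possibly for $v_3,v_4$ when $k=2$. Outside this exception we take $\varepsilon=0$.
In the exceptional case,
\[
\det N(0,0,0,\varepsilon_4)=v_4\prod_{i\le3}(v_i+\varepsilon_4m_{i4})
\]
is squarefree for small $\varepsilon_4\ne0$ unless $m_{34}\in\spn{v_4}$. The same holds with $3$ and $4$ exchanged. It remains to exclude the following.

\medskip\noindent\emph{Step 3. It is impossible that $k=2$ and $v_3,v_4,m_{34},m_{43}$ are proportional for general choices.}
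Suppose they are. For fixed $\ell$, the vectors $v_3,v_4$ depend only on $\gamma_5$, and $m_{34}$ only on $\gamma_4$. By Step 1, their common direction $v\in A_2$ therefore depends only on $\ell$.
The possible $\gamma_5$ and $\gamma_4$ span $c_3^\perp$, and symmetrically for $c_4^\perp$. So
\[
p(\beta_3)=a\ts c_3+v\ts c,\qquad p(\beta_4)=\tilde a\ts c_4+v\ts\tilde c,
\]
where $a,\tilde a$ lift $x_3,x_4$, and $c,\tilde c$ do not vanish on $\gamma_5$.
The vectors $a,\tilde a,v$ are independent. So these two slices have rank $2$, and their general linear combination has rank $3$.

Thus for general $\alpha$ in any component of $S$, the kernel of $p(\beta(\alpha))$ in $A^*$ is a projective line $K(\alpha)$ through $\alpha$.
The slices along this line have rank at most $3$, so the line lies in that component.
The lines $K(\alpha_3)$ and $K(\alpha_4)$ are distinct and lie in the plane $v^\perp$, so they meet.
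Hence $S$ is not a smooth quadric, on which the irreducible family $K(\alpha)$ would belong to one ruling.
If $S$ is an irreducible cone, all $K(\alpha)$ pass through its vertex $\alpha_0$.
If $S$ is a pair of planes, the point $\alpha_0=K(\alpha_3)\cap S_4=K(\alpha_4)\cap S_3$ depends neither on $\alpha_4$ nor on $\alpha_3$.
In both cases $p(\alpha_0)$ kills every $\beta(\alpha)$. By (A), all $\beta(\alpha)$ then lie in $\spn{\beta_3,\beta_4}$.
They are not constant on $S_3$, so they are dense in $\PP\spn{\beta_3,\beta_4}$. So a general combination of $p(\beta_3)$ and $p(\beta_4)$ has rank $2$, a contradiction.
\end{proof}

The second case leads to one family that needs an explicit decomposition. We write $x\wedge y=x\ts y-y\ts x$.

\begin{lem}\label{lem_skew}
Let $0\ne x_1\in\CC^4$, and let $W\subset\Lambda^2\CC^4\oplus\spn{x_1\ts x_1}$ be a five dimensional space without rank one matrices. Then $R(W)\le9$.
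\end{lem}
\begin{proof}
The space $W$ projects isomorphically onto the hyperplane of $\Lambda^2\CC^4$ defined by a skew-symmetric form $\omega$.
This hyperplane has a basis of elements $x_i\wedge x_j$ indexed by the edges of a connected graph on at most five vectors $x_1,x_2,\dots$, as follows.
If $\rk\omega=2$, take a basis containing $x_1$ and two vectors of $\ker\omega$, and use five of the six pairs.
If $\rk\omega=4$, take a symplectic basis $y_1=x_1,y_2,y_3,y_4$ with $\omega(y_1,y_3)=\omega(y_2,y_4)=1$, and use the pentagon
\[
y_1,\quad y_2,\quad y_3,\quad y_3+y_4,\quad y_4+y_2-y_1.
\]
So $W$ has a basis $w_{ij}=x_i\wedge x_j+\lambda_{ij}\,x_1\ts x_1$.
Let $\mu_1=1$, let the other $\mu_i$ be general, and put $d_i=x_i\ts x_i-\mu_i\,x_1\ts x_1$. As $d_1=0$, the space $V=W+\spn{d_1,d_2,\dots}$ has dimension at most $9$. For each edge,
\[
(x_i+tx_j)\ts(x_i-tx_j)=d_i-t^2d_j-t\,w_{ij}+(\mu_i+t\lambda_{ij}-t^2\mu_j)\,x_1\ts x_1.
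\]
The last coefficient has two distinct nonzero roots, with product $-\mu_i/\mu_j$. They give two rank one matrices in $V$, whose span contains $d_i/\mu_i-d_j/\mu_j$.
The graph is connected and $d_1=0$. So the span of all these rank one matrices contains every $d_i$, and then every $w_{ij}$.
\end{proof}

\begin{prop}\label{prop_double}
If the square of a linear form $l\in A$ divides all maximal minors of $p(\alpha)$, then $R(p)\le9$.
\end{prop}
\begin{proof}
Let $H=l^\perp$ and fix $\alpha_4\notin H$. By Lemma~\ref{lem_plane}, $p(\alpha)$ has rank exactly $3$ for general $\alpha\in H$.
The matrix of its $3\times3$ minors is a polynomial multiple of $\beta(\alpha)\ts\kappa(\alpha)$. Here $\beta(\alpha)\in B^*$ spans the left kernel, $\kappa(\alpha)\in\Lambda^2C^*$ represents the right kernel, and each is a polynomial vector on $H$ with coprime entries.
Neither is constant, and $\deg\beta+\deg\kappa\le3$. Differentiating the maximal minors in the direction $\alpha_4$ gives, for general $\alpha\in H$,
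\begin{equation}\label{eq_tan}
p(\alpha_4,\beta(\alpha),\,\cdot\,)\in p(\alpha,B^*,\,\cdot\,).
\end{equation}

\noindent\emph{Step 1. The vector $\beta$ is linear.}
Otherwise $\kappa$ is linear. Its image is a linear space of decomposable bivectors without a common factor, so it is $\Lambda^2C_3$ for a three dimensional $C_3\subset C^*$.
We obtain an isomorphism $\alpha\mapsto\hat\alpha$ from $H$ to $C_3^*$ such that $p(\alpha)|_{C_3}=b\ts\hat\alpha$. By linearity $b$ does not depend on $\alpha$, and $b\ne0$.
By (A), the restriction of $p(\alpha_4)$ to $b^\perp\times C_3$ is nondegenerate.
We have $\beta(\alpha)\in b^\perp$, and by \eqref{eq_tan} this restriction sends $\beta(\alpha)$ to a multiple of $\hat\alpha$. So $\beta$ is linear after all.

\medskip
Hence $p(\alpha,\beta(\alpha'),\,\cdot\,)=\phi(\alpha\wedge\alpha')$ for $\alpha,\alpha'\in H$, where $\phi\colon\Lambda^2H\to C$ is linear. The map $\beta$ has rank $2$ or $3$, since its entries are coprime.

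\medskip\noindent\emph{Step 2. The map $\beta$ is injective.}
Suppose $B_2=\im\beta$ has dimension $2$. Then $\phi$ factors through $\Lambda^2(H/\ker\beta)$, so $\im\phi=\spn{c_1}$ for some $c_1$.
By (A), $c_1\ne0$, and $p(\alpha_4)$ maps $B_2$ injectively to $C/\spn{c_1}$. So $C_1=p(A^*,B_2,\,\cdot\,)$ has dimension $3$.
For general $\alpha\in H$, the three dimensional space $p(\alpha,B^*,\,\cdot\,)$ contains $c_1$ and, by \eqref{eq_tan}, a second independent vector of $C_1$.
So the $2\times2$ matrices induced by $p(H)$ on $(B^*/B_2)\times C_1^\perp$ all have rank at most $1$. They therefore have a zero column or a zero row.
A zero column would be a zero column of $p(H)$.
If $\beta_3\notin B_2$ gives a zero row, choose $\gamma\ne0$ in $C_1^\perp$ with $p(\alpha_4,\beta_3,\gamma)=0$. Then $p(\gamma)$ kills $B_2$ and $\beta_3$, contrary to (A).

\medskip\noindent\emph{Step 3. Conclusion.}
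Fix $\beta_4\notin\im\beta$. For $\alpha\in H$ put $\psi(\alpha)=p(\alpha,\beta_4,\,\cdot\,)$ and $\psi'(\alpha)=p(\alpha_4,\beta(\alpha),\,\cdot\,)$. Then
\[
p(\alpha,B^*,\,\cdot\,)=\phi(\alpha\wedge H)+\spn{\psi(\alpha)},
\]
so $\rk\phi\in\{2,3\}$. Since $p(H)$ has no zero column, $\psi$ maps $H$ onto $C/\im\phi$, which has dimension at least $2$.
By \eqref{eq_tan}, $\psi'(\alpha)$ is proportional to $\psi(\alpha)$ in this quotient. So $\psi'\equiv\lambda\psi$ modulo $\im\phi$ for a constant $\lambda$.
If $\lambda=0$, then $p(\gamma)$ kills $\im\beta$ for $\gamma\in(\im\phi)^\perp$, contrary to (A). Rescale $\alpha_4$ so that $\lambda=-1$.
Now $\theta=\psi+\psi'$ takes values in $\im\phi$, and \eqref{eq_tan} gives $\theta(\alpha)\in\phi(\alpha\wedge H)$ for general $\alpha$.

If $\rk\phi=3$, this says $\alpha\wedge\phi^{-1}\theta(\alpha)=0$. Hence $\theta(\alpha)=\phi(\alpha\wedge\alpha_0)$ for a fixed $\alpha_0\in H$.
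Replacing $\beta_4$ by $\beta_4-\beta(\alpha_0)$ makes $\theta=0$.
Identify $A^*$ with $B^*$ by $\beta$ and $\alpha_4\mapsto\beta_4$. Then $p(C^*)\subset\Lambda^2A\oplus\spn{l\ts l}$, and Lemma~\ref{lem_skew} applies.

If $\rk\phi=2$, choose a basis $\alpha_1,\alpha_2,\alpha_3$ of $H$ with $\phi(\alpha_2\wedge\alpha_3)=0$.
The map $\alpha\mapsto\phi(\alpha\wedge\alpha_1)$ is an isomorphism from $\spn{\alpha_2,\alpha_3}$ to $\im\phi$. So some nonzero $\alpha\in\spn{\alpha_2,\alpha_3}$ has $\theta(\alpha)\in\spn{\phi(\alpha\wedge\alpha_1)}$.
The images in $C$ of both $p(\alpha)$ and $p(\beta(\alpha))$ lie in $\spn{\phi(\alpha\wedge\alpha_1),\psi(\alpha)}$.
The annihilator of this space gives a three dimensional subspace of $p(C^*)$ inside $\alpha^\perp\ts\beta(\alpha)^\perp$, and Lemma~\ref{lem_block} applies.
\end{proof}

Propositions~\ref{prop_444}, \ref{prop_reduced} and~\ref{prop_double} complete the induction. Together with Example~\ref{ex_8} they prove Theorem~\ref{thm_max}.

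\section{Failure of additivity for small tensors}\label{sec_fail}

The field is again arbitrary. For $q\in A\ts B\ts C$, let $z(q)$ be the maximum of $\dim U_A+\dim U_B+\dim U_C$ over subspaces of $A^*,B^*,C^*$ with $q(U_A,U_B,U_C)=0$.
Equivalently, $\dim A+\dim B+\dim C-z(q)$ is the slice rank of $q$.

\begin{thm}\label{thm_fail}
For every tensor $p''$ there is a tensor $p'$ over the same field such that
\[
R(p'\oplus p'')\le R(p')+z(p'').
\]
In particular, $p''$ is not additive if $R(p'')>z(p'')$.
\end{thm}

We follow Shitov's plan \cite{Sh}: first find a tensor of low rank that is a direct sum up to some mixed blocks, then absorb those blocks by adjoining rank one slices.
Shitov uses generic tensors in the first step. Here one summand is prescribed, and all the slices are adjoined to the other.

Let $I_m$ be the diagonal tensor of size $m$. We use three properties of $z$.
It does not increase when a tensor is restricted to subspaces of the dual spaces. It satisfies $z(q)\ge\dim A+\dim B+\dim C-R(q)$. Finally,
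\begin{equation}\label{eq_z}
z(q\oplus I_m)\le z(q)+2m.
\end{equation}
The last is a case of the additivity of slice rank \cite{Go}, and it is easy to check for $m=1$.
Let $q\oplus I_1$ vanish on $U_A\times U_B\times U_C$, and let $\pi$ delete the new coordinate.
If the new coordinate vanishes on one of the spaces, say on $U_A$, then $q$ vanishes on $U_A\times\pi U_B\times\pi U_C$.
Otherwise $\pi$ is injective on $U_B$ and $U_C$, and $q$ vanishes on $(U_A\cap A^*)\times\pi U_B\times\pi U_C$. In both cases at most two dimensions are lost.

\subsection{A direct sum up to mixed blocks}

Let $r=R(p'')$ and $\kappa=3r+\dim A''+\dim B''+\dim C''$. Fix an integer $n>6\kappa+3r$ that is nonzero in $\kk$, and put $N=rn$. Write $p''=n\sum_{t=1}^ra_t\ts b_t\ts c_t$.
Let $A_0=B_0=C_0$ be spanned by vectors $e_{ti}$, for $t\le r$ and $i\le n$, subject only to the $r$ relations $\sum_ie_{ti}=0$. By these relations,
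\begin{equation}\label{eq_mixed}
\sum_{t,i}(e_{ti}+a_t)\ts(e_{ti}+b_t)\ts(e_{ti}+c_t)=q+q_A+q_B+q_C+p'',
\end{equation}
where $q=\sum e_{ti}\ts e_{ti}\ts e_{ti}$ and $q_A=\sum a_t\ts e_{ti}\ts e_{ti}$, and $q_B,q_C$ are defined similarly.
Let $G=(G_A,G_B,G_C)$, where $G_A=q_A(A''^*)$, $G_B=q_B(B''^*)$ and $G_C=q_C(C''^*)$.

\begin{lem}\label{lem_mod}
$R(q\bmod G)\ge N-z(p'')$.
\end{lem}
\begin{proof}
Each tensor in the definition of $R(q\bmod G)$ is the image of $q+q_A+q_B+q_C$ under some linear maps $\phi\colon A''\to A_0$, $\psi\colon B''\to B_0$, $\chi\colon C''\to C_0$. By \eqref{eq_mixed} it equals
\[
y=\sum_{t,i}s_{ti}-(\phi\ts\psi\ts\chi)p'',\qquad s_{ti}=(e_{ti}+\phi a_t)\ts(e_{ti}+\psi b_t)\ts(e_{ti}+\chi c_t).
\]
We may assume $R(y)\le N$. Let $y=\sum_jy_j$ be a minimal decomposition. We first show that for every $t$ it contains some $s_{ti}$.

The first factors of the $s_{ti}$ span at least $N-r-\dim A''$ dimensions, and similarly for the other factors.
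So we can choose at least $N-\kappa$ of the $s_{ti}$, called \emph{good}, whose factors are linearly independent in each of the three spaces.
Form the multiset of the nonzero tensors among the $s_{ti}$, the $-y_j$, and the $r$ terms of $-(\phi\ts\psi\ts\chi)p''$.
It has at most $2N+r$ members, and their sum is zero. Partition it into minimal nonempty parts with sum zero.

We use the splitting theorem of Lovitz and Petrov \cite[Theorem 4]{LP}, which holds over any field.
It concerns at least two nonzero simple tensors whose factors span $d_1,d_2,d_3$ dimensions. If the tensors span at most $d_1+d_2+d_3-3$ dimensions, then they can be divided into two nonempty sets whose spans meet only in $0$.
A minimal part with sum zero admits no such division, and it is linearly dependent. So a part with $u$ good members has at least $3u-1$ members.
It therefore has at least $5u/2$ members, unless it is a pair with exactly one good member. If there are $P$ such pairs, then
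\[
2N+r\ge2P+\tfrac52(N-\kappa-P),\qquad\text{so}\qquad P\ge N-5\kappa-2r.
\]
In all but at most $\kappa+r$ of these pairs, the other member is some $-y_j$. As $n>6\kappa+3r$, we can choose for every $t$ an index $i(t)$ such that the $s_{t,i(t)}$ are $r$ different terms of $\sum y_j$.

Let $\tilde y=y-\sum_ts_{t,i(t)}$, so that $R(\tilde y)\le R(y)-r$. The remaining $m=N-r$ vectors $e_{ti}$ form a basis of $A_0$.
So the map $A_0^*\to\kk^m\oplus A''^*$ that sends $\alpha$ to $\big((\alpha(e_{ti}+\phi a_t))_{i\ne i(t)},\,\alpha\phi\big)$ is injective, and likewise in the other factors.
These maps exhibit $\tilde y$ as a restriction of $I_m\oplus(-p'')$. By \eqref{eq_z},
\[
3m-R(\tilde y)\le z(\tilde y)\le2m+z(p'').
\]
Hence $R(y)\ge r+m-z(p'')=N-z(p'')$.
\end{proof}

\subsection{Absorbing the mixed blocks}

The next lemma is a variant of Shitov's cloning construction \cite{Sh}. We include a proof that works over any field.

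\begin{lem}\label{lem_clone}
There are spaces $A_1\supset A_0$, $B_1\supset B_0$, $C_1\supset C_0$ and a triple $\cM$ of spaces of matrices over them, each spanned by rank one matrices, such that $\cM_A\supset G_A$, $\cM_B\supset G_B$, $\cM_C\supset G_C$ and $R(q\bmod\cM)\ge R(q\bmod G)$.
\end{lem}
\begin{proof}
Let $\rho=R(q\bmod G)$. Take a member $M=\sum_{k=1}^sb_k\ts c_k$ of a basis of $G_A$. Fix $\nu>s(\rho+2)$ and write $[\nu]=\{1,\dots,\nu\}$.
For $\Phi\in[\nu]^s$, let $\Phi_{-k}$ be $\Phi$ with its $k$-th coordinate omitted.
Adjoin to $B_0$ vectors $b_{k,x}$ for $x\in[\nu]$, and adjoin to $C_0$ vectors $c_{k,\Psi}$ for $\Psi\in[\nu]^{[s]\setminus\{k\}}$, subject only to
\[
\sum_xb_{k,x}=b_k,\qquad\sum_\Psi c_{k,\Psi}=c_k.
\]
Put the following matrices into $\cM_A$:
\[
D_\Phi=\sum_kb_{k,\Phi_k}\ts c_{k,\Phi_{-k}},\qquad E_{k,l,\Psi}=b_{k,\Psi_k}\ts c_{l,\Psi}\quad(k\ne l).
\]
Modulo the $E_{k,l,\Psi}$, the matrix $D_\Phi$ equals $(\sum_kb_{k,\Phi_k})\ts(\sum_lc_{l,\Phi_{-l}})$. So the span of all these matrices is spanned by rank one matrices. It contains $\sum_\Phi D_\Phi=M$.
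Do this for every basis element of $G_A$, $G_B$ and $G_C$, with separate new vectors each time. This defines $A_1,B_1,C_1$ and $\cM$.

Suppose that some $y\in q+A_1\ts\cM_A+B_1\ts\cM_B+C_1\ts\cM_C$ has rank less than $\rho$. Fix an expression of $y-q$ in the above generators.
For a given $M$, let $a_{k,l,\Psi}\in A_1$ be the coefficient of $E_{k,l,\Psi}$. Call $x$ \emph{bad} for $(k,l)$ if $a_{k,l,\Psi(x)}\ne0$ for some $\Psi(x)$ with $k$-th coordinate $x$.
For a bad $x>2$, let $\beta_x$ be $1$ on $b_{k,x}$ and $-1$ on $b_{k,1}$. Let $\gamma_x$ be $1$ on $c_{l,\Psi(x)}$ and $-1$ on $c_{l,(2,\dots,2)}$. Let them vanish on $B_0$, on $C_0$, and on all other new vectors.
Then $y(\,\cdot\,,\beta_x,\gamma_{x'})$ is $a_{k,l,\Psi(x)}$ if $x=x'$, and it is $0$ otherwise.
So the slices $y(\beta_x)$ are independent, and at most $\rho+2$ values are bad for $(k,l)$.

We can thus choose $\Phi$ such that $\Phi_k$ is not bad for $(k,l)$, for all $k\ne l$.
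Send $b_{k,\Phi_k}$ to $b_k$ and $c_{k,\Phi_{-k}}$ to $c_k$, and send the other new vectors belonging to $M$ to $0$.
Doing so for every $M$ defines projections onto $A_0,B_0,C_0$.
They send each $D_{\Phi'}$ to $M$ or to $0$, and they kill each $E_{k,l,\Psi}$ that has a nonzero coefficient.
So the image of $y$ lies in $q+A_0\ts G_A+B_0\ts G_B+C_0\ts G_C$ and has rank less than $\rho$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_fail}]
Let $p'=q[\cM]$, formed with bases of rank one matrices. By Lemmas~\ref{lem_subst}, \ref{lem_mod} and~\ref{lem_clone},
\[
R(p')\ge|\cM|+N-z(p'').
\]
Since $q_A\in A''\ts\cM_A$, adding suitable vectors of $A''$ to the adjoined basis vectors $a^j$ adds $q_A$ to $p'\oplus p''$. The same holds in the other two factors.
So $p'\oplus p''$ is isomorphic to $p'+q_A+q_B+q_C+p''$. By \eqref{eq_mixed}, this tensor has rank at most $|\cM|+N$.
\end{proof}

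\subsection{Small tensors that are not additive}

The first example completes the proof of Theorem~\ref{thm_any}.

\begin{example}
Let $\kk=\FF_2$ and $\mu(x,y,w)=\operatorname{Tr}(xyw)$ on $\FF_{16}^3$. Every slice by a nonzero element is invertible.
So if $\mu$ vanishes on three nonzero subspaces, any two of their dimensions add up to at most $4$, and all three add up to at most $6$. If one subspace is zero, the sum is at most $8$. Thus $z(\mu)=8$.

It is known that $R(\mu)=9$ \cite{LS}; here is a short proof. Two quadratic extensions, with three multiplications each, give $R(\mu)\le9$.
Suppose $\mu=\sum_{i=1}^8f_i\ts g_i\ts h_i$. The words $(f_i(x))_i$ form a binary code of length $8$, dimension $4$ and minimum weight at least $4$, and so do the words $(g_i(y))_i$ and $(h_i(w))_i$.
Each is an extended Hamming code, so it consists of $0$, the word $\mathbf1$ of all ones, and fourteen words of weight $4$.
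No two of the three codes share a word of weight $4$. Otherwise that word and its complement would give two nonzero field elements with product zero.

The space of even words modulo $\mathbf 1$ has dimension $6$ and carries the nondegenerate quadratic form given by half the weight.
Our codes give three pairwise complementary subspaces on which this form vanishes.
The third is the graph of an isomorphism from the first to the second, and the second is dual to the first. This isomorphism is then a nondegenerate alternating form in dimension $3$, which is impossible.

Hence $R(\mu)=9>z(\mu)$, and $\mu$ is not additive.
\end{example}

\begin{example}\label{ex_C}
Let $\kk=\CC$. The function $z$ is upper semicontinuous, because Grassmannians are projective.
In both $\CC^6\ts\CC^6\ts\CC^6$ and $\CC^7\ts\CC^6\ts\CC^5$, the simple tensors form a cone of dimension $16$, and $13\cdot16=208$ is less than the dimension of the space.

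Secant varieties increase strictly until they fill the space. So a sum of $13$ general simple tensors in the first space has rank $13$ and gap $7$.
It specialises to $I_6$, so $z\le12$ by \eqref{eq_z}.
A general tensor in the second space has rank at least $14$. It specialises to $I_5$ padded with zeros, so $z\le10+3$.
By Theorem~\ref{thm_fail}, neither tensor is additive.
\end{example}

\begin{thebibliography}{99}
\bibitem{AL} M.~D. Atkinson and S.~Lloyd, \emph{Bounds on the ranks of some 3-tensors}, Linear Algebra Appl. 31 (1980), 19--31.
\bibitem{AS} M.~D. Atkinson and N.~M. Stephens, \emph{On the maximal multiplicative complexity of a family of bilinear forms}, Linear Algebra Appl. 27 (1979), 1--8.
\bibitem{BPR} J.~Buczy\'nski, E.~Postinghel and F.~Rupniewski, \emph{On Strassen's rank additivity for small three-way tensors}, SIAM J. Matrix Anal. Appl. 41 (2020), 106--133; arXiv:1902.06582.
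\bibitem{EH} D.~Eisenbud and J.~Harris, \emph{Vector spaces of matrices of low rank}, Adv. Math. 70 (1988), 135--155.
\bibitem{Go} W.~T. Gowers, \emph{The slice rank of a direct sum}, arXiv:2105.08394.
\bibitem{J} J.~Ja'Ja', \emph{Optimal evaluation of pairs of bilinear forms}, SIAM J. Comput. 8 (1979), 443--462.
\bibitem{JT} J.~Ja'Ja' and J.~Takche, \emph{On the validity of the direct sum conjecture}, SIAM J. Comput. 15 (1986), 1004--1020.
\bibitem{KM} S.~Krishna and V.~Makam, \emph{On the tensor rank of $3\times3$ permanent and determinant}, arXiv:1801.00496.
\bibitem{LT} J.~M. Landsberg and Z.~Teitler, \emph{On the ranks and border ranks of symmetric tensors}, Found. Comput. Math. 10 (2010), 339--366.
\bibitem{LPZ} M.~Lavrauw, A.~Pavan and C.~Zanella, \emph{On the rank of $3\times3\times3$-tensors}, Linear Multilinear Algebra 61 (2013), 646--652.
\bibitem{LS} M.~Lavrauw and J.~Sheekey, \emph{The tensor rank of semifields of order 16 and 81}, Linear Algebra Appl. 643 (2022), 99--124.
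\bibitem{Li} J.~Li, \emph{Upper bounds on the Strassen CP rank gap and symmetric rank gap of third-order tensors}, arXiv:2611.04502.
\bibitem{LP} B.~Lovitz and F.~Petrov, \emph{A generalization of Kruskal's theorem on tensor decomposition}, Forum Math. Sigma 11 (2023); arXiv:2103.15633.
\bibitem{Ox} J.~Oxley, \emph{Matroid Theory}, 2nd ed., Oxford University Press, 2011.
\bibitem{Ru} F.~Rupniewski, \emph{Tensor rank of the direct sum of two copies of $2\times2$ matrix multiplication tensor is 14}, arXiv:2209.11040.
\bibitem{Sh} Y.~Shitov, \emph{Counterexamples to Strassen's direct sum conjecture}, Acta Math. 222 (2019), 363--379.
\bibitem{St} V.~Strassen, \emph{Vermeidung von Divisionen}, J. Reine Angew. Math. 264 (1973), 184--202.
\bibitem{SMS} T.~Sumi, M.~Miyazaki and T.~Sakata, \emph{About the maximal rank of 3-tensors over the real and the complex number field}, Ann. Inst. Statist. Math. 62 (2010), 807--822; arXiv:0806.4048.
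\end{thebibliography}

\end{document}
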